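\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{ex}{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\title{Valuations and exactness of matrix groups over free fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

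\begin{document}

\begin{abstract}
Guentner, Higson and Weinberger proved that every countable group of
matrices over a commutative field is exact. We prove the same for the
free field, the division ring of rational functions in noncommuting
variables. In fact these groups have finite decomposition complexity.
They include the noncommutative universal lattices, which are not
linear, and the general linear groups over the integral group ring of a
free group. The main step is to represent any finitely generated
subalgebra of the free field by matrices of Laurent series, in such a
way that only a finite dimensional space of elements has poles of
bounded order.
\end{abstract}

\maketitle

\section{Introduction}

A countable group $\Gamma$ has Yu's {\it Property $A$\/} \cite{Yu} if,
given a finite set $E\subset\Gamma$ and $\eps>0$, one can find a finite
set $F\subset\Gamma$ and probability measures $f_g$, for $g\in\Gamma$,
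such that $f_g$ is carried by $gF$ and
\begin{equation*}
  \|f_g-f_{gs}\|_1<\eps \qquad (g\in\Gamma,\ s\in E).
\end{equation*}
The condition holds precisely when the reduced $C^*$-algebra of $\Gamma$
is exact \cite{HR,Oz}, and $\Gamma$ is then called {\it exact}. Exactness
implies injectivity of the Baum--Connes assembly map, and so the Novikov
conjecture \cite{Hig}. The stronger condition of {\it finite
decomposition complexity\/} also implies the stable Borel conjecture
\cite{GTY1,GTY2}.

Guentner, Higson and Weinberger proved that countable linear groups are
exact \cite{GHW}. Guentner, Tessera and Yu showed that they have finite
decomposition complexity, and extended this to matrix groups over all
commutative rings \cite{GTY1,GTY2}. No such theorem holds over arbitrary
rings, since every group lies in the unit group of its group ring. It is
natural to ask what happens in the universal noncommutative case, in
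which the matrix entries are polynomials, or more generally rational
functions, in free variables. The best known examples are the
noncommutative universal lattices $\EL_n(\Z\langle x_1,\dots,x_q\rangle)$,
with $n\geq3$ and $q\geq2$. These have Property (T) \cite{EJ}, and
Kassabov and Sapir, answering a question of Yu, proved that they are not
linear over any field \cite{KS}. We know of no earlier proof that they
are exact.

The commutative proofs, like the earlier work of Alperin and Shalen
\cite{AS}, rest on the fact that a field has enough valuations to make a
finitely generated subring discrete. For the {\it free field}, the
universal division ring of fractions of a free algebra, the
corresponding statement is false. The variables generate a free group,
and its commutator subgroup is an infinite linearly independent set on
which every real valuation vanishes. We show that the difficulty
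disappears if one represents the subring by matrices. A single valuation
is then enough.

\begin{thma}
Let $R$ be a finitely generated subalgebra of a free field over an
algebraically closed field $k$. There are a division $k$-algebra
$\Delta_0$, an integer $N$ and an embedding of $k$-algebras
\begin{equation*}
  \rho:R\to M_N\bigl(\Delta_0((t))\bigr)
\end{equation*}
such that, for every $r$, the elements whose image has a pole of order
at most $r$ form a finite dimensional subspace of $R$.
\end{thma}

Thus a finitely generated matrix group over the free field acts on a
finite dimensional Euclidean building. The building is not locally
finite, but Theorem~A allows us to compare the coarse stabilisers of the
action with linear groups. This answers the question above.

\begin{thmb}
Let $D$ be a free field over any field $k$. Every countable subgroup of
$\GL_n(D)$ has finite decomposition complexity, and in particular is
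exact. If $k$ is algebraic over a finite field, then every finitely
generated subgroup has finite asymptotic dimension.
\end{thmb}

For matrices with polynomial entries the degree can take the place of
Theorem~A, and only the arguments of Section~\ref{permanence} are
needed. The work lies in allowing arbitrary denominators.

Section~\ref{freefields} collects the facts we use about free fields and
puts a finitely generated subalgebra into a normal form.
Section~\ref{valuations} constructs the representation and proves
Theorem~A. In Section~\ref{permanence} we give a general criterion for
the matrix groups over an algebra to have finite decomposition
complexity. Theorem~B and its consequences are deduced in
Section~\ref{groups}.

\section{Free fields}\label{freefields}

Let $k$ be a field and $k\langle X\rangle$ the free algebra on a set $X$.
The free field $D$ is a division $k$-algebra which contains
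$k\langle X\rangle$ and is generated by it as a division ring. A
{\it pencil\/} is a matrix of the form
\begin{equation*}
  A=A_0x_0+A_1x_1+\dots+A_qx_q,
\end{equation*}
where the $A_i$ are matrices over $k$, the letters $x_1,\dots,x_q\in X$
are distinct, and $x_0=1$. A square pencil is {\it invertible\/} if it is
invertible over $D$. We use the following five known facts; general
references are Cohn's books \cite{C1,C2}.

\begin{enumerate}
\item[(F1)] If a matrix over $k\langle X\rangle$ has rank $r$ over $D$,
then it is a product $PQ$ of matrices over $k\langle X\rangle$ in which
$P$ has $r$ columns.
\item[(F2)] If $k\subset k'$ and $X\subset X'$, then the inclusion
$k\langle X\rangle\subset k'\langle X'\rangle$ extends to an embedding of
free fields.
\item[(F3)] Every element of $D$ is a $k$-linear combination of the
entries of the inverse of an invertible pencil \cite{CR}.
\item[(F4)] If $M_\nu\in M_l(k)$ and the $\omega_\nu$ are distinct
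letters, then the corank of $\sum M_\nu\omega_\nu$ over the free field is
the maximum of $\dim Z-\dim\sum M_\nu Z$ over all subspaces
$Z\subset k^l$ \cite{FR}.
\item[(F5)] If $k$ is infinite, then every invertible pencil becomes
invertible under some $k$-algebra homomorphism
$k\langle X\rangle\to M_N(k)$ \cite{Am}.
\end{enumerate}

Finitely many elements of $D$ involve only finitely many letters. For
this section and the next we therefore take $X=\{x_1,\dots,x_q\}$, and we
assume that $k$ is algebraically closed.

For an $s\times s$ pencil $A$ and a subspace $U\subset k^s$, write
$AU=\sum_iA_iU$. If $A$ is invertible then $\dim AU\geq\dim U$. We call
$A$ {\it stable\/} if it is invertible and this inequality is strict for
all $U$ other than $0$ and $k^s$. This is King's notion of stability for
representations of a Kronecker quiver \cite{King}. Two pencils are
{\it equivalent\/} if they differ by left and right multiplication by
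invertible matrices over $k$.

\begin{lem}\label{normalform}
Every finitely generated subalgebra of $D$ is contained in the algebra
generated by $X$ and the entries of $A^{-1}$, for some pencil
\begin{equation*}
  A=A^1\oplus\dots\oplus A^p
\end{equation*}
in which the $A^j$ are stable and pairwise inequivalent, and $A^1$ is the
$1\times1$ pencil $x_0$.
\end{lem}

\begin{proof}
By (F3) the entries of the inverses of finitely many pencils suffice. An
invertible pencil which is not stable is equivalent to a block triangular
pencil with two smaller square diagonal blocks. These blocks are
invertible, and the entries of the original inverse are polynomials in
$X$ and the entries of their inverses. By induction on size we may assume
that all our pencils are stable. Now add $x_0$ to the list and keep one
pencil from each equivalence class.
\end{proof}

Fix such a pencil $A$, of size $s$. Put $B=A^{-1}$, and let $L$ be the
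algebra generated by $X$ and the entries of $B$. Let
$I_j\subset\{1,\dots,s\}$ index the block $A^j$, and put $s_j=|I_j|$. The
next statement is the usual Schur lemma for stable objects.

\begin{lem}\label{schur}
Suppose that $A^jz=z'A^l$, where $z$ and $z'$ are matrices over $k$. If
$j\neq l$ then $z=z'=0$. If $j=l$ then $z$ and $z'$ are the same scalar
matrix.
\end{lem}

\begin{proof}
We have $A^l(\ker z)\subset\ker z'$ and
$A^j(\operatorname{im}z)\subset\operatorname{im}z'$. The first inclusion
gives $\rank z\geq\rank z'$ and the second gives the reverse inequality.
So the ranks are equal, and by stability either $z=z'=0$ or both are
invertible. In the second case $j=l$. If $j=l$, choose an eigenvalue
$\kappa$ of $z$ and apply what we have proved to $z-\kappa$ and
$z'-\kappa$.
\end{proof}

Let $\cP$ be the vector space of all $s\times s$ pencils. A {\it word of
length $m\geq1$\/} is an expression
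\begin{equation}\label{word}
  \lambda\,B\,e_1\,B\,e_2\cdots e_{m-1}\,B\,\mu,
\end{equation}
where $\lambda$ is a row over $k$, $\mu$ is a column over $k$, and
$e_1,\dots,e_{m-1}\in\cP$. Let $L_m\subset L$ be the span of the values
of the words of length $m$, and put $L_0=0$. Each $L_m$ is finite
dimensional. A column times a row is a constant pencil, so words can be
concatenated and $L_mL_{m'}\subset L_{m+m'}$. Since $1=B_{11}$ and
$x_i=B_{11}x_iB_{11}$, the spaces $L_m$ increase and their union is $L$.

The last lemma of the section is a standard specialisation argument. A
$k$-algebra is {\it residually finite dimensional\/} if its homomorphisms
to the algebras $M_N(k)$ separate points.

\begin{lem}\label{specialise}
Let $\Delta$ be a division $k$-algebra. A $k$-algebra homomorphism
$\rho:k\langle X\rangle\to M_N(\Delta)$ for which $\rho(A)$ is invertible
extends to $L$. Moreover, $L$ is residually finite dimensional.
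\end{lem}

\begin{proof}
A formal linear combination $w$ of words has a value $w_D\in L$. It also
has a value $w_\rho\in M_N(\Delta)$, found by applying $\rho$ to the
pencils and replacing $B$ by $\rho(A)^{-1}$.

The product $Be_1\cdots e_{m-1}B$ is the top right block of the inverse
of the block bidiagonal pencil with $A$ on the diagonal and
$-e_1,\dots,-e_{m-1}$ above it. Taking direct sums, we find a block
triangular pencil $M$ with diagonal blocks $A$, and a row $\lambda$ and a
column $\mu$ over $k$, such that $w_D=\lambda M^{-1}\mu$ and
$w_\rho=\lambda\rho(M)^{-1}\mu$. Let $l$ be the size of $M$ and put
\begin{equation*}
  M^+=\begin{pmatrix}M&\mu\\ \lambda&0\end{pmatrix}.
\end{equation*}
Row and column operations give
\begin{equation}\label{ranks}
  \rank_DM^+=l+\rank_Dw_D,\qquad
  \rank_\Delta\rho(M^+)=Nl+\rank_\Delta w_\rho .
\end{equation}
If $w_D=0$, then (F1) shows that $\rho(M^+)$ has rank at most $Nl$, so
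$w_\rho=0$. Hence $w_D\mapsto w_\rho$ is a well defined linear map on
$L$. It respects concatenation, and it agrees with $\rho$ on $1$ and on
$X$. This is the required extension.

If $w_D\neq0$ then $M^+$ is invertible. Apply (F5) to $A\oplus M^+$. The
resulting homomorphism to $M_N(k)$ extends to $L$, and by (\ref{ranks})
it does not vanish on $w_D$.
\end{proof}

\section{Valuations}\label{valuations}

A {\it discrete valuation\/} on a division $k$-algebra $\Delta$ is a
surjective homomorphism $\val:\Delta^\times\to\Z$, trivial on $k^\times$,
such that $\val(a+b)\geq\min\{\val a,\val b\}$, where $\val0=\infty$. The
valuation of a matrix is the least valuation of its entries, so that
$\val(gh)\geq\val g+\val h$. Our main example is the order of vanishing
on the ring $\Delta_0((t))$ of Laurent series in a central variable over
a division algebra $\Delta_0$.

A {\it discrete representation\/} of a $k$-algebra $R$ is a $k$-algebra
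homomorphism $\rho:R\to M_N(\Delta)$, with $\Delta$ discretely valued,
for which each of the subspaces
\begin{equation*}
  R^{(r)}=\{\,a\in R:\val\rho(a)\geq-r\,\}
\end{equation*}
is finite dimensional.

\begin{ex}
The substitution $x_i\mapsto t^{-1}x_i$, for $i\geq1$, is a discrete
representation of $k\langle X\rangle$ in $D((t))$. It extends to the
inverses of the variables, but the extension is not discrete, even for
one variable. For $k[x,x^{-1}]$ one can use $x\mapsto\diag(t,t^{-1})$
instead. Both $x$ and its inverse then have a simple pole with residue
of rank one.
\end{ex}

We shall arrange for the inverse of every block $A^j$ to have such a
pole. The representation must otherwise be generic, so that the leading
terms of long words do not cancel. We first construct a generic point at
which each block drops rank by exactly one, and then perturb it.

Put $h=s^2$ and $N=s+h$. For a pencil $e=\sum e_ix_i$ and a tuple
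$y=(y_0,\dots,y_q)$ of $N\times N$ matrices, write
$e(y)=\sum e_i\otimes y_i$. Note that $y_0$ need not be the identity.
When the $y_i$ have entries in $k$, we divide their transposes into
blocks,
\begin{equation*}
  y_i^{\mathsf T}=\begin{pmatrix}a_i&c_i\\ b_i&d_i\end{pmatrix},
\end{equation*}
with $a_i$ of size $s\times s$ and $d_i$ of size $h\times h$. Let $\cY$
be the $k$-vector space of tuples satisfying
\begin{equation}\label{constraints}
  \sum_iA_ia_i=0,\quad \sum_ia_iA_i=0,\quad
  \sum_iA_ic_i=0,\quad \sum_ib_iA_i=0 .
\end{equation}
Choose a basis $(y^\nu)$ of $\cY$, let $\Delta_0$ be the free field over
$k$ on new letters $\omega_\nu$, and form the generic tuple
\begin{equation*}
  \eta=\sum_\nu y^\nu\omega_\nu .
\end{equation*}
For $e\in\cP$ define a linear form in the letters $\omega_\nu$ by
\begin{equation*}
  [e]=\sum_{i=0}^q\ \sum_{\beta,\gamma=1}^s
       (e_i)_{\beta\gamma}(\eta_i)_{\beta\gamma}.
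\end{equation*}

\begin{lem}\label{forms}
The kernel of $e\mapsto[e]$ is
$\cQ=\{\,Az+z'A:z,z'\in M_s(k)\,\}$.
\end{lem}

\begin{proof}
We have $[e]=0$ exactly when $\sum_i\tr(e_ia_i)=0$ for all $y\in\cY$.
This pairing between pencils and tuples $(a_i)$ is nondegenerate. The
tuples $(a_i)$ which occur in $\cY$ are the solutions of the first two
equations in (\ref{constraints}), and these form the annihilator of
$\cQ$.
\end{proof}

Let $\eps_\alpha$ denote the standard basis vectors, and index the
coordinates of $k^{s_j}$ by $I_j$. Put
\begin{equation*}
  u_j=\sum_{\alpha\in I_j}\eps_\alpha\otimes\eps_\alpha
     \in k^{s_j}\otimes k^N ,
\end{equation*}
and let the row $v_j$ be the transpose of $u_j$. The next proposition is
the main point of the construction. It should be compared with the
theorem of Helton, Klep and Vol\v{c}i\v{c} that an irreducible monic
pencil has one dimensional kernel at a general point of its singular
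locus in large matrices \cite{HKV}. Here the kernels and cokernels are
prescribed, and for all the blocks at once.

\begin{prop}\label{corank}
For each $j$ the matrix $A^j(\eta)$ has corank one over $\Delta_0$, and
satisfies $A^j(\eta)u_j=0$ and $v_jA^j(\eta)=0$.
\end{prop}

\begin{proof}
Identify $k^{s_j}\otimes k^N$ with the space of pairs $(z_1,z_2)$ of
matrices of sizes $s_j\times s$ and $s_j\times h$. Then $A^j(y)$ acts by
\begin{equation}\label{action}
  (z_1,z_2)\mapsto
  \Bigl(\sum_iA^j_i(z_1a_i+z_2b_i),\ \sum_iA^j_i(z_1c_i+z_2d_i)\Bigr).
\end{equation}
Let $\pi$ be the $s_j\times s$ matrix of the projection onto the $j$th
block, so that $A^j_i\pi=\pi A_i$ and
$\pi^{\mathsf T}A^j_i=A_i\pi^{\mathsf T}$. Then $u_j=(\pi,0)$, and $v_j$
is the functional $(z_1,z_2)\mapsto\tr(z_1\pi^{\mathsf T})$. For
$y\in\cY$, the first and third equations in (\ref{constraints}) give
$A^j(y)u_j=0$, and the other two give $v_jA^j(y)=0$. The same therefore
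holds for $\eta$.

For a subspace $Z$ let $Z'$ be the sum of the spaces $A^j(y)Z$ over
$y\in\cY$, and put $\delta(Z)=\dim Z-\dim Z'$. We know that
$\delta(ku_j)=1$, and by (F4) we must show that this is the maximum of
$\delta$. Since
\begin{equation*}
  \delta(Z+W)+\delta(Z\cap W)\geq\delta(Z)+\delta(W),
\end{equation*}
a sum of maximisers is a maximiser. Let $Z$ be the largest one.

Let $g\in\GL_h(k)$ act on pairs by $(z_1,z_2)\mapsto(z_1,z_2g)$. The
space $\cY$ is preserved by the substitution
$(b_i,d_i)\mapsto(gb_i,gd_i)$. Hence $(Zg)'=Z'$, and so $Zg=Z$ by the
choice of $Z$. It is also preserved by $(c_i,d_i)\mapsto(c_ig,d_ig)$, and
hence $Z'g=Z'$. A scalar $g\neq1$ separates the two components of a
pair, and $\GL_h(k)$ spans $M_h(k)$. It follows that
\begin{equation*}
  Z=Z_1\oplus(U\otimes k^h),\qquad Z'=Z_1'\oplus(U'\otimes k^h)
\end{equation*}
for some spaces $Z_1$, $Z_1'$ of $s_j\times s$ matrices and some
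subspaces $U,U'\subset k^{s_j}$. The $d_i$ are unconstrained, so
$A^jU\subset U'$. On the other hand,
\begin{equation*}
  1\leq\delta(Z)\leq s^2-h(\dim U'-\dim U),
\end{equation*}
and $h=s^2$, so $\dim U'\leq\dim U$. By stability either $U=U'=0$ or
$U=U'=k^{s_j}$.

Suppose that $U=U'=0$, and let $z\in Z_1$. Using tuples in which only the
$c_i$ are nonzero, we see from (\ref{action}) that
\begin{equation*}
  \sum_iA_i\gamma_i=0\quad\Longrightarrow\quad\sum_iA^j_iz\gamma_i=0
\end{equation*}
for all columns $\gamma_i\in k^s$. So the second linear map of
$(\gamma_i)$ factors through the first; that is, $A^jz=z'A$ for some
$z'$. By Lemma~\ref{schur}, $z$ is a multiple of $\pi$. Thus
$\delta(Z)\leq\dim Z_1\leq1$.

Suppose instead that $U=U'=k^{s_j}$. Then $\delta(Z)$ is at most the
codimension of $Z_1'$ in the space of $s_j\times s$ matrices. Let $w$ be
an $s\times s_j$ matrix which annihilates $Z_1'$ under the trace pairing.
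Using tuples in which only the $b_i$ are nonzero, and arbitrary $z_2$, we
find that
\begin{equation*}
  \sum_i\beta_iA_i=0\quad\Longrightarrow\quad\sum_i\beta_iwA^j_i=0
\end{equation*}
for all rows $\beta_i$. Hence $wA^j=Aw'$ for some $w'$, and by
Lemma~\ref{schur}, $w$ is a multiple of $\pi^{\mathsf T}$. So the
codimension is at most one, and again $\delta(Z)\leq1$.
\end{proof}

For any tuple $\theta$ of $N\times N$ matrices over $k$ we have
\begin{equation*}
  v_jA^j(\theta)u_j=\sum_i\sum_{\beta,\gamma\in I_j}
     (A_i)_{\beta\gamma}(\theta_i)_{\beta\gamma}.
\end{equation*}
These linear functions of $\theta$ are nonzero, and different values of
$j$ involve different entries. So we can choose $\theta$ to make them
all equal to $1$. Put
\begin{equation*}
  \Delta=\Delta_0((t)),\qquad \xi=\eta+t\theta .
\end{equation*}
We write $O(1)$ for a matrix with entries in $\Delta_0[[t]]$.

\begin{lem}\label{pole}
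Each $A^j(\xi)$ is invertible over $\Delta$, and
$A^j(\xi)^{-1}=t^{-1}u_jv_j+O(1)$.
\end{lem}

\begin{proof}
Choose invertible matrices $P$ and $Q$ over $k$ such that $v_j$ is the
first row of $P$ and $u_j$ is the first column of $Q$. By
Proposition~\ref{corank}, $PA^j(\eta)Q=\diag(0,M_0)$ with $M_0$
invertible over $\Delta_0$. The top left entry of $PA^j(\theta)Q$ is $1$.
Hence $PA^j(\xi)Q=\diag(t,1,\dots,1)\,C$, where $C$ has entries in
$\Delta_0[[t]]$ and
\begin{equation*}
  C\equiv\begin{pmatrix}1&*\\0&M_0\end{pmatrix}\pmod t .
\end{equation*}
So $C$ is invertible over $\Delta_0[[t]]$, and the first column of
$C^{-1}$ is congruent to $\eps_1$ modulo $t$. Therefore
\begin{equation*}
  A^j(\xi)^{-1}=QC^{-1}\diag(t^{-1},1,\dots,1)P=t^{-1}u_jv_j+O(1).
  \qedhere
\end{equation*}
\end{proof}

In particular $\xi_0=A^1(\xi)$ is invertible, with $\val\xi_0^{-1}=-1$.
Define $\rho$ on the free algebra by $\rho(x_i)=\xi_0^{-1}\xi_i$. For
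every pencil $e$ we have $\rho(e)=(1\otimes\xi_0^{-1})e(\xi)$. Thus
$\rho(A)$ is invertible, and by Lemma~\ref{specialise} we obtain a
homomorphism $\rho:L\to M_N(\Delta)$.

\begin{prop}\label{order}
If $a\in L_m\setminus L_{m-1}$, then
$\val\bigl(\rho(a)\xi_0^{-1}\bigr)=-m$.
\end{prop}

\begin{proof}
Put $\Xi=A(\xi)^{-1}$, so that $\rho(B)=\Xi\,(1\otimes\xi_0)$. If $w$ is
the value of the word (\ref{word}), the inner factors $\xi_0$ cancel and
\begin{equation}\label{image}
  \rho(w)\xi_0^{-1}=
  \lambda\,\Xi\,e_1(\xi)\,\Xi\cdots e_{m-1}(\xi)\,\Xi\,\mu .
\end{equation}

Write $\cP=\bigoplus\cP_{jl}$, where $\cP_{jl}$ consists of the pencils
supported in $I_j\times I_l$. As $A$ is block diagonal, $\cQ$ is the
direct sum of the spaces $\cQ\cap\cP_{jl}$. Consider the subspace
\begin{equation*}
  T_m=\bigoplus_{j_1,\dots,j_m}
   k^{I_{j_1}}\otimes\cP_{j_1j_2}\otimes\dots\otimes
   \cP_{j_{m-1}j_m}\otimes k^{I_{j_m}}
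\end{equation*}
of $k^s\otimes\cP^{\otimes(m-1)}\otimes k^s$. Since $B$ is block diagonal,
evaluation of words is a linear surjection $T_m\to L_m$.

Let $\lambda\otimes e_1\otimes\dots\otimes e_{m-1}\otimes\mu$ lie in one
of the summands of $T_m$. For $e\in\cP_{jl}$ we have
$v_je(\eta)u_l=[e]$. So by Lemma~\ref{pole} the matrix (\ref{image}) has
a pole of order at most $m$, and its coefficient of $t^{-m}$ has
$(\alpha,\beta)$ entry
\begin{equation}\label{leading}
  \lambda_\alpha\,[e_1]\,[e_2]\cdots[e_{m-1}]\,\mu_\beta
  \qquad(1\leq\alpha,\beta\leq s).
\end{equation}
The letters $\omega_\nu$ generate a free algebra, so the product of
linear forms in (\ref{leading}) is simply their tensor product. By
Lemma~\ref{forms}, the kernel of the linear map on $T_m$ defined by
(\ref{leading}) is therefore spanned by the elementary tensors in which
some $e_r$ lies in $\cQ$. (For $m=1$ the kernel is zero.) Because
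\begin{equation*}
  B(Az+z'A)B=zB+Bz',
\end{equation*}
the value of any such tensor lies in $L_{m-1}$.

Now lift $a$ to $T_m$. As $a\notin L_{m-1}$, the lift is not in this
kernel. So the coefficient of $t^{-m}$ in $\rho(a)\xi_0^{-1}$ is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{normalform} we may assume that $R=L$.
Proposition~\ref{order} shows that $\rho$ is injective. As
$\val\xi_0^{-1}=-1$, it also gives $\val\rho(a)\leq1-m$ for
$a\in L_m\setminus L_{m-1}$. Hence $L^{(r)}\subset L_{r+1}$ for every
integer $r\geq0$, and $L_{r+1}$ is finite dimensional.
\end{proof}

\section{Permanence}\label{permanence}

We recall the definition of finite decomposition complexity from
\cite{GTY1}. A family of metric spaces {\it $r$-decomposes\/} over a
second family if each of its members is a union of two subsets, each of
which is a union of members of the second family lying at mutual
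distances greater than $r$. The families of {\it finite decomposition
complexity}, or FDC, form the smallest class which contains the
uniformly bounded families, and contains a family whenever, for every
$r$, it $r$-decomposes over some family in the class. A space has FDC if
the family consisting of it alone does. Countable groups are given
proper left invariant metrics. A map is {\it bornologous\/} if, for each
$r$, it takes pairs at distance at most $r$ to pairs at bounded distance.

The following results are proved in \cite{GTY1,GTY2}.

\begin{enumerate}
\item[(P1)] A space which coarsely embeds in a space with FDC has FDC. So
does a family of spaces each isometric to a subset of one space with FDC.
\item[(P2)] Let $f:Y\to Y'$ be bornologous, where $Y'$ has FDC. If the
preimage of every uniformly bounded family of subsets of $Y'$ has FDC,
then $Y$ has FDC.
\item[(P3)] Countable linear groups and countable nilpotent groups have
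FDC. The class of countable groups with FDC is closed under subgroups,
extensions and increasing unions.
\item[(P4)] A countable group with FDC has Property $A$.
\end{enumerate}

\begin{thm}\label{criterion}
Let $k$ be a field, and let $R$ be a residually finite dimensional
$k$-algebra with a discrete representation $R\to M_N(\Delta)$. Then every
countable subgroup of $\GL_n(R)$ has FDC. If $k$ is algebraic over a
finite field, then every finitely generated subgroup has asymptotic
dimension at most $nN$.
\end{thm}

We first describe the space on which the groups will act. Let $\cO$ be
the valuation ring of $\Delta$, and choose $\varpi\in\Delta$ of valuation
$1$. The formula
\begin{equation*}
  |g|=\max\{-\val g,\,-\val g^{-1}\}
\end{equation*}
defines a length function on $\GL_l(\Delta)$ which vanishes exactly on
$K=\GL_l(\cO)$. Thus
\begin{equation*}
  \cB=\GL_l(\Delta)/K,\qquad d(gK,g'K)=|g^{-1}g'|,
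\end{equation*}
is a metric space on which $\GL_l(\Delta)$ acts isometrically. It is the
set of $\cO$-lattices in $\Delta^l$, that is, the vertex set of the
extended building of the group. For commutative fields the following
lemma is due to Matsnev \cite{Mat}. We follow the argument with
triangular matrices in \cite{GTY1}, which does not need commutativity.

\begin{lem}\label{building}
The space $\cB$ has FDC, and asymptotic dimension at most $l$.
\end{lem}

\begin{proof}
An entry of least valuation in the last row of a matrix can be moved to
the last column and used to clear that row, by column operations over
$\cO$. By induction, each point of $\cB$ has the form $u\varpi^aK$, where
$u$ is upper unitriangular, $a\in\Z^l$ and
$\varpi^a=\diag(\varpi^{a_1},\dots,\varpi^{a_l})$. Comparing diagonal
entries gives
\begin{equation*}
  \|a-a'\|_\infty\leq\bigl|(u\varpi^a)^{-1}u'\varpi^{a'}\bigr|.
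\end{equation*}
So $f(u\varpi^aK)=a$ is a well defined $1$-Lipschitz map $\cB\to\Z^l$.

Let $S\subset\Z^l$ have diameter at most $b$, let $r>0$, and put
$c=r+2b$. We claim that every $r$-connected subset of $f^{-1}(S)$ has
diameter at most $(l-1)c+2b$. After translating by a diagonal matrix we
may assume that $0\in S$. A point $u\varpi^aK$ of $f^{-1}(S)$ is then
within $b$ of $uK$. Along a chain with steps at most $r$, consecutive
unitriangular parts thus satisfy $|u_i^{-1}u_{i+1}|\leq c$. All these
quotients lie in the group of upper unitriangular matrices $u$ with
\begin{equation*}
  \val u_{\alpha\beta}\geq-c\,(\beta-\alpha)\qquad(\alpha<\beta).
\end{equation*}
Every element of this group has length at most $(l-1)c$, which proves
the claim.

It follows that the preimage of a uniformly bounded family
$r$-decomposes, for every $r$, over a uniformly bounded family. By (P2)
and (P3), $\cB$ has FDC. Finally, $\Z^l$ is covered by $l+1$ uniformly
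bounded families, in each of which distinct sets are more than $r$
apart. The $r$-components of the preimages give a cover of $\cB$ of the
same kind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Let $\Gamma\leq\GL_n(R)$ be countable and put $l=nN$. The representation
gives a homomorphism $\Gamma\to\GL_l(\Delta)$, by which we pull back the
length function. The coarse stabilisers of the base point of $\cB$ are
the sets
\begin{equation*}
  W_r=\{\,g\in\Gamma:|g|\leq r\,\}.
\end{equation*}
The orbit map $\Gamma\to\cB$ is bornologous, and the preimage of a set of
diameter at most $r$ lies in a left translate of $W_r$. By (P1), (P2) and
Lemma~\ref{building}, it suffices to prove that each $W_r$ has FDC.

The entries of the elements of $W_{2r}$ lie in the finite dimensional
space $R^{(2r)}$. As $R$ is residually finite dimensional, some finite
direct sum of finite dimensional representations is injective on this
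space. It induces a homomorphism $\sigma$ from $\Gamma$ onto a countable
linear group over $k$, which is injective on $W_{2r}$.

The restriction of $\sigma$ to $W_r$ is a coarse embedding. Indeed, it is
bornologous because $\sigma$ is a homomorphism. If $g,g'\in W_r$ have
images within a given distance, then $\sigma(g^{-1}g')$ lies in a given
finite set. Since $g^{-1}g'\in W_{2r}$, only finitely many values of
$g^{-1}g'$ are possible, and this bounds $d(g,g')$. By (P1) and (P3),
$W_r$ has FDC.

If $k$ is algebraic over a finite field and $\Gamma$ is finitely
generated, then $\sigma(\Gamma)$ is finite. So each $W_r$ is finite, the
orbit map is a coarse embedding, and the asymptotic dimension of $\Gamma$
is at most that of $\cB$.
\end{proof}

\begin{rem}
The theorem also applies to the enveloping algebra of a finite
dimensional Lie algebra in characteristic zero. This algebra is
residually finite dimensional \cite{HC}. The negative of the
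Poincar\'e--Birkhoff--Witt degree extends to a discrete valuation on its
Ore division ring of fractions, and the inclusion is a discrete
representation.
\end{rem}

\section{Matrix groups}\label{groups}

\begin{proof}[Proof of Theorem B]
By (F2) we may replace $k$ by its algebraic closure. By (P3) it is enough
to treat a finitely generated subgroup $\Gamma\leq\GL_n(D)$. The entries
of its generators and their inverses generate a subalgebra of $D$, which
by Lemma~\ref{normalform} lies in an algebra $L$ of the kind studied
above. This algebra is residually finite dimensional by
Lemma~\ref{specialise}, and it has a discrete representation by
Theorem~A. Now apply Theorem~\ref{criterion} and (P4).
\end{proof}

If $F$ is the free group on $X$, then the group algebra $k[F]$ embeds in
the free field on $X$ \cite{Lew}. For group rings, and hence for free
algebras, we can allow any commutative coefficients, by the reduction
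used in \cite{GTY2}.

\begin{cor}
Let $C$ be a commutative ring and $F$ the free group on $X$. Every
countable subgroup of $\GL_n(C[F])$ or of $\GL_n(C\langle X\rangle)$ has
FDC and is exact. In particular this holds for the noncommutative
universal lattices.
\end{cor}

\begin{proof}
Since $C\langle X\rangle\subset C[F]$ we need only consider the group
ring. We may assume that the subgroup $\Gamma$ is finitely generated, and
then that $C$ is finitely generated. The nilradical $J$ of $C$ is
nilpotent, and $C/J$ embeds in a finite product of fields $k_i$. The
kernel of $\Gamma\to\prod_i\GL_n(k_i[F])$ lies in the nilpotent group
$1+M_n(J[F])$. The image has FDC by Theorem~B and (P3). The result follows
from (P3) and (P4).
\end{proof}

\begin{rem}
Our method does not reach every natural division ring. For the division
ring of fractions of the Weyl algebra in characteristic zero there are
no finite dimensional representations to use, and we have no analogue of
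Theorem~A. We do not know whether its countable matrix groups are exact.
\end{rem}

Linnell showed that the division closure of $\mathbb C[F]$ in the algebra
of operators affiliated with the von Neumann algebra of $F$ is the free
field \cite{Lin}. So Theorem~B applies to groups of matrices over that
ring as well. Finally, combining Theorem~B with the results of Higson
\cite{Hig} and of Guentner, Tessera and Yu \cite{GTY1} gives the
following.

\begin{thm}
Let $\Gamma$ be a countable group of invertible matrices over a free
field. Then the Baum--Connes assembly map for $\Gamma$ is injective, and
$\Gamma$ satisfies the Novikov conjecture. Every closed aspherical
manifold with fundamental group $\Gamma$ satisfies the stable Borel
conjecture. \qed
\end{thm}

\end{document}
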